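\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cant}{\mathbf{C}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\DIM}{\mathrm{DIM}}
\newcommand{\DIMstr}{\mathrm{DIM}_{\mathrm{str}}}
\newcommand{\RANDSch}{\mathrm{RAND}_{\mathrm{Schnorr}}}
\newcommand{\RANDcomp}{\mathrm{RAND}_{\mathrm{comp}}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

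\title{\bf A Short Proof of the Arithmetical Classification\\
of Dimension and Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Hitchcock, Lutz, and Terwijn determined the exact arithmetical and Borel
complexity of the classes of sequences with a given constructive dimension
or strong dimension, and of the Schnorr random and computably random
sequences. We give a short proof of their classification.

For any reals $p_1,p_2,\ldots$ in $[0,1]$ we build, from Kraft's
inequality, a sequence of dimension $\liminf p_j$ and strong dimension
$\limsup p_j$. All the Wadge reductions to dimension classes are
substitutions into this construction. A second construction, in which
martingales sit out prescribed blocks of bits, handles both randomness
classes at once.
\end{abstract}

\section{Introduction}

Constructive dimension \cite{Lutz03} and constructive strong dimension
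\cite{AHLM07} carry the Hausdorff and packing dimensions over to individual
binary sequences. The resulting numbers $\dim(X)$ and $\Dim(X)$ are the
lower and upper rates at which information accumulates in the prefixes
of $X$. For $\alpha\in[0,1]$ they define the level sets
$$\DIM^\alpha=\{X\mid\dim(X)=\alpha\},\qquad
  \DIMstr^\alpha=\{X\mid\Dim(X)=\alpha\}.$$

Hitchcock, Lutz, and Terwijn \cite{HLT07} found how hard these classes are
to define. They proved that $\DIM^\alpha$ for $\alpha>0$ and
$\DIMstr^\alpha$ for $\alpha<1$ are Wadge complete for $\bfPi^0_3$. When
$\alpha$ is $\Delta^0_2$-computable, the former is $\Pi^0_3$ and the latter
belongs to a slightly larger effective level $\Pi^0_3[\Sigma^0_1]$. At the
endpoints, $\DIM^0$ is $\Pi^0_2$, $\DIMstr^1$ is $\Pi^0_2[\Pi^0_1]$ but not
$\Pi^0_2$, and neither is $\bfSigma^0_2$. They also showed that the Schnorr
random and the computably random sequences form $\Pi^0_3$-classes that are
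not $\bfSigma^0_3$. We reprove all of these statements.

The work lies in the lower bounds. In \cite{HLT07} these come from category
arguments at the second level, a stage construction for $\DIM^1$, a dilution
lemma for the other $\DIM^\alpha$, another stage construction for
$\DIMstr^\alpha$, and an outlined adaptation of the first construction to
the randomness classes. The stage constructions search for extensions on
which a supermartingale or the Kolmogorov complexity crosses a threshold.
They must then control the overshoot and bring the value back before the
next stage.

Our constructions have no thresholds or recovery steps. Block lengths are
fixed in advance, and each bit is chosen by a single comparison. For
dimension, we mark some positions and make every marked position contribute
one bit of complexity, so that both dimensions become densities of marks.
For randomness, we play against a sum of martingales and let the input say
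how many of them may bet in each block.

The ingredients have a long history. Controlling dimension by padding with
zeros is standard \cite{Lutz03,Shen15,KW21}, and it parallels the classical
computation of the dimensions of sets defined by digit restrictions
\cite{BP17}. The closest relative of our Theorem~\ref{th:F} is the theorem
of Athreya, Hitchcock, Lutz, and Mayordomo \cite{AHLM07} that expresses the
two dimensions of a random sequence with computable biases as lower and
upper average entropies. The possibility of reducing the density zero sets
of Ki and Linton \cite{KL94} to $\DIM^1$ is mentioned in \cite{HLT07}.
Diagonalization against a weighted sum of martingales goes back to Schnorr
\cite{Schn71}. That it needs little advice is the idea behind the
compressible computably random sequences of Lathrop and Lutz \cite{LL99} and
Merkle \cite{Merk08}; related results on index sets are in \cite{KST12}.
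Our contribution is to arrange these ideas into two constructions that give
every reduction directly. The upper bounds and the brief
Proposition~\ref{pr:notPi2} are proved essentially as in \cite{HLT07}.

Sections~\ref{sec:background} and~\ref{sec:borel} fix the definitions and
recall a normal form for Borel classes. Section~\ref{sec:dim} classifies the
dimension classes and, as a by-product, answers a question from
\cite{HLT07}. Section~\ref{sec:rand} treats the randomness classes.

\section{Background on Dimension and Randomness}\label{sec:background}

Let $\Cant$ be the space of infinite binary sequences, with the uniform
measure $\mu$. We use $\lambda$ for the empty string, $X\restr n$ for the
prefix of length $n$, $\sqsubseteq$ for the prefix relation, $[w]$ for the
set of sequences extending $w$, and $\#(w)$ for the number of 1's in $w$.
A real is {\em $\Delta^0_2$-computable} if it is the limit of a computable
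sequence of rationals. The standard facts in this section can be found in
\cite{DH10}.

Throughout, the positions of a sequence are cut into consecutive
{\em blocks}, with block $j\geq1$ of length $j!$. The first $j$ blocks have
total length $n_j=1!+\cdots+j!\leq 2\cdot j!$, and $n_0=0$.

\subsection{Dimension and Strong Dimension}

Let $K$ denote prefix-free Kolmogorov complexity. It is computably
approximable from above and satisfies Kraft's inequality
$\sum_v2^{-K(v)}\leq1$. By \cite{Mayo02} and \cite{AHLM07},
$$\dim(X)=\liminf_{n\to\infty}\frac{K(X\restr n)}{n},\qquad
  \Dim(X)=\limsup_{n\to\infty}\frac{K(X\restr n)}{n},$$
and the reader may take these formulas as definitions. Both quantities lie
in $[0,1]$, are unaffected by changing finitely many bits, and vanish on
computable sequences.

\subsection{Computable and Schnorr Randomness}

A {\em martingale} is a function $d:\{0,1\}^*\to[0,\infty)$ with
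$d(w0)+d(w1)=2d(w)$. The class $\RANDcomp$ of {\em computably random}
sequences consists of those along which every computable martingale is
bounded.

Call a martingale {\em exact} if it is a computable function into the
positive rationals. It is well known that exact martingales suffice in this
definition. Indeed, given a computable $d$, compute rationals $\delta(w)$
within $2^{-|w|}$ of $d(w0)-d(w)$. Let $d'(\lambda)$ be a rational within
$1$ of $d(\lambda)+4$, and put $d'(w0)=d'(w)+\delta(w)$ and
$d'(w1)=d'(w)-\delta(w)$. Then $d'\geq d+1$, and $d'$ is exact.

A {\em Schnorr test} is a uniformly c.e.\ sequence of open sets $\U_m$ whose
measures are uniformly computable and satisfy $\mu(\U_m)\leq2^{-m}$. The
class $\RANDSch$ of {\em Schnorr random} sequences consists of those lying
outside $\bigcap_m\U_m$ for every such test. Schnorr \cite{Schn71} showed
that one may restrict to tests with $\mu(\U_m)=2^{-m}$, and that
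$\RANDcomp\subseteq\RANDSch$.

\section{Borel Hierarchies and Limits}\label{sec:borel}

For a family $\calP$ of predicates, $\Pi^0_2[\calP]$ and $\Pi^0_3[\calP]$
consist of the classes of the forms
$$\{X\mid(\forall k)(\exists n)\,P(k,X\restr n)\}\quad\text{and}\quad
  \{X\mid(\forall k)(\exists N)(\forall n)\,P(k,N,X\restr n)\},$$
respectively, with $P\in\calP$ \cite{HLT07}. Decidable predicates give the
arithmetical levels $\Pi^0_2,\Pi^0_3$, and arbitrary predicates give the
Borel levels $\bfPi^0_2,\bfPi^0_3$. The corresponding $\Sigma$ levels
consist of the complements. For c.e.\ ($\Sigma^0_1$) and co-c.e.\
($\Pi^0_1$) predicates, counting and merging quantifiers gives
\begin{equation}\label{eq:levels}
\Pi^0_2=\Pi^0_2[\Sigma^0_1]\subseteq\Pi^0_2[\Pi^0_1]\subseteq
\Pi^0_3=\Pi^0_3[\Pi^0_1]\subseteq\Pi^0_3[\Sigma^0_1].
\end{equation}
Each of these levels is closed under finite intersections.

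A class $\B\in\bfPi^0_n$ is {\em Wadge complete} for $\bfPi^0_n$ if every
$\bfPi^0_n$-class is the preimage of $\B$ under a continuous map
$\Cant\to\Cant$. Since $\bfPi^0_n\not\subseteq\bfSigma^0_n$, such a class is
not $\bfSigma^0_n$, and so it is not $\Sigma^0_n[\calP]$ for any $\calP$.

Our reductions start from the following standard normal forms
(cf.\ \cite[\S23.A]{Kech95}).

\begin{lemma}\label{le:normal}
\begin{enumerate}
\item For every $\bfPi^0_2$-class $\G$ there is a set $W$ of strings such
that $X\in\G$ if and only if $X\restr j\in W$ for infinitely many $j$.
\item For every $\bfPi^0_3$-class $\A$ there is a function
$r:\{0,1\}^*\to\N$ such that $X\in\A$ if and only if
$r(X\restr j)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\G=\bigcap_m\OO_m$ with the $\OO_m$ open and decreasing, and let
$\ell(w)$ count the $m<|w|$ with $[w]\subseteq\OO_m$. Along $X$, the
function $\ell$ is nondecreasing, and it is unbounded exactly when $X\in\G$.
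Take $W=\{wb\mid b\in\{0,1\},\ \ell(wb)>\ell(w)\}$.

For part 2, write the complement of $\A$ as a union of $\bfPi^0_2$-classes
$\G_k$, with sets $W_k$ as in part~1. Let $r(w)$ be the least $k$ such that
$w\in W_k$ or $k=|w|$. Then $r(X\restr j)\leq k$ infinitely often if and
only if $X\in\G_0\cup\cdots\cup\G_k$.
\end{proof}

\section{Classification of the Dimension Classes}\label{sec:dim}

We begin with the upper bounds. Fix $\alpha\in[0,1]$ and rationals
$a_n\to\alpha$, and put $E(w)=K(w)/|w|-a_{|w|}$ for $w\neq\lambda$. With all
variables ranging over positive integers,
\begin{align*}
\dim(X)\leq\alpha&\iff(\forall k)(\exists n\geq k)\ E(X\restr n)<1/k,\\
\dim(X)\geq\alpha&\iff(\forall k)(\exists N)(\forall n\geq N)\
   E(X\restr n)\geq-1/k,\\
\Dim(X)\leq\alpha&\iff(\forall k)(\exists N)(\forall n\geq N)\
   E(X\restr n)<1/k,\\
\Dim(X)\geq\alpha&\iff(\forall k)(\exists n\geq k)\ E(X\restr n)\geq-1/k.
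\end{align*}
If the sequence $(a_n)$ is computable, then $E(w)<q$ is a c.e.\ predicate of
$w$ and the rational $q$. The four conditions are then $\Pi^0_2$, $\Pi^0_3$,
$\Pi^0_3[\Sigma^0_1]$, and $\Pi^0_2[\Pi^0_1]$, respectively. The first alone
defines $\DIM^0$, and the last alone defines $\DIMstr^1$. Taking
intersections and using \eqref{eq:levels}, we obtain the upper bounds.

\begin{proposition}\label{pr:upper}
$\DIM^0$ is $\Pi^0_2$ and $\DIMstr^1$ is $\Pi^0_2[\Pi^0_1]$. For every
$\alpha$, both $\DIM^\alpha$ and $\DIMstr^\alpha$ are $\bfPi^0_3$. If
$\alpha$ is $\Delta^0_2$-computable, they are $\Pi^0_3$ and
$\Pi^0_3[\Sigma^0_1]$, respectively.
\end{proposition}

\subsection{Prescribing the Dimensions}

Given $D\in\Cant$, call a position {\em marked} if $D$ has a 1 there.

\begin{lemma}\label{le:marks}
To each $D\in\Cant$ one can assign $Y\in\Cant$ so that, for all $n$, the
prefix $Y\restr n$ depends only on $D\restr n$ and
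$$\#(D\restr n)\leq K(Y\restr n)\leq\#(D\restr n)+K(D\restr n)+O(1).$$
\end{lemma}

\begin{proof}
Give each string the weight $\nu(w)=\sum_{v\sqsupseteq w}2^{-K(v)}$. Then
$\nu(w0)+\nu(w1)\leq\nu(w)$, and $\nu(\lambda)\leq1$ by Kraft's inequality.
Build $Y$ one bit at a time. If $w$ has been built and the next position is
marked, append the least bit $b$ with $\nu(wb)\leq\nu(w)/2$. Otherwise
append $0$. The weight never increases and is at least halved at each mark,
so
$$2^{-K(Y\restr n)}\leq\nu(Y\restr n)\leq2^{-\#(D\restr n)}.$$
For the upper bound, describe $Y\restr n$ by a shortest program for
$D\restr n$ followed by the bits of $Y\restr n$ in the marked positions.
This description is self-delimiting because $D\restr n$ tells how many bits
follow.
\end{proof}

\begin{theorem}\label{th:F}
To each sequence $p=(p_1,p_2,\ldots)$ in $[0,1]$ one can assign
$F(p)\in\Cant$, whose first $j$ blocks depend only on $p_1,\ldots,p_j$, so
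that
$$\dim(F(p))=\liminf_{j\to\infty}p_j,\qquad
  \Dim(F(p))=\limsup_{j\to\infty}p_j.$$
\end{theorem}

\begin{proof}
Cut block $j$ into pieces of length $j$, and mark the first
$\lfloor jp_j\rfloor$ positions of each piece. This defines $D$. Let $F(p)$
be the sequence that Lemma~\ref{le:marks} assigns to $D$.

Let $j\geq2$ and $n_{j-1}\leq n<n_j$, so that $n\geq(j-1)!$. The string
$D\restr n$ is computable from $n$ and the integers $\lfloor ip_i\rfloor$
for $i\leq j$. Hence $K(D\restr n)=O(\log n+j\log j)=o(n)$, and
$$K(F(p)\restr n)=\#(D\restr n)+o(n)
  =p_{j-1}n_{j-1}+p_j(n-n_{j-1})+o(n).$$
In the second equality, the first $j-2$ blocks cause an error of at most
$n_{j-2}$, rounding in the later complete pieces at most $n/(j-1)$, and an
unfinished last piece at most $j$. Each of these is $o(n)$.

Thus $K(F(p)\restr n)/n$ is within $o(1)$ of a weighted average of $p_{j-1}$
and $p_j$, and at $n=n_{j-1}$ this average is $p_{j-1}$. Its lower and upper
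limits are therefore those of $p$.
\end{proof}

\subsection{The Reductions}

\begin{theorem}\label{th:complete}
The classes $\DIM^\alpha$ for $\alpha\in(0,1]$ and $\DIMstr^\alpha$ for
$\alpha\in[0,1)$ are Wadge complete for $\bfPi^0_3$. The classes $\DIM^0$
and $\DIMstr^1$ are Wadge complete for $\bfPi^0_2$.
\end{theorem}

\begin{proof}
Membership is Proposition~\ref{pr:upper}. Each reduction has the form
$X\mapsto F(p)$ with $p_j$ determined by $X\restr j$, so it is continuous.

Given $\A\in\bfPi^0_3$, take $r$ from Lemma~\ref{le:normal} and put
$\eps_j=2^{-r(X\restr j)}$. Then $X\in\A$ if and only if $\limsup\eps_j=0$.
By Theorem~\ref{th:F},
\begin{align*}
p_j&=\alpha-\alpha\eps_j&&\text{gives}&
   \dim(F(p))&=\alpha-\alpha\limsup\eps_j,\\
p_j&=\alpha+(1-\alpha)\eps_j&&\text{gives}&
   \Dim(F(p))&=\alpha+(1-\alpha)\limsup\eps_j.
\end{align*}
The first choice reduces $\A$ to $\DIM^\alpha$ when $\alpha>0$, and the
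second reduces $\A$ to $\DIMstr^\alpha$ when $\alpha<1$.

Given $\G\in\bfPi^0_2$, take $W$ from Lemma~\ref{le:normal}. Put $\eps_j=1$
if $X\restr j\in W$, and $\eps_j=0$ otherwise. Then $p_j=1-\eps_j$ reduces
$\G$ to $\DIM^0$, and $p_j=\eps_j$ reduces $\G$ to $\DIMstr^1$.
\end{proof}

One lower bound concerns only the effective hierarchy.

\begin{proposition}\label{pr:notPi2}
$\DIMstr^1$ is not $\Pi^0_2$.
\end{proposition}

\begin{proof}
The class is nonempty and closed under finite changes, hence dense. Suppose
it equals $\bigcap_m\U_m$ with the $\U_m$ uniformly c.e.\ open. Each $\U_m$
is dense, so we can compute strings $w_0\sqsubset w_1\sqsubset\cdots$ of
increasing length with $[w_m]\subseteq\U_m$. Their limit is a computable
sequence of strong dimension 1, which is impossible.
\end{proof}

This completes the classification, which is collected below. In the last
column $\alpha$ is assumed to be $\Delta^0_2$-computable.

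\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
class & Wadge complete for & effective classification\\ \hline\hline
$\DIM^0$ & $\bfPi^0_2$ & $\Pi^0_2-\bfSigma^0_2$\\ \hline
$\DIM^\alpha$, $0<\alpha\leq1$ & $\bfPi^0_3$ &
   $\Pi^0_3-\bfSigma^0_3$\\ \hline
$\DIMstr^\alpha$, $0\leq\alpha<1$ & $\bfPi^0_3$ &
   $\Pi^0_3[\Sigma^0_1]-\bfSigma^0_3$\\ \hline
$\DIMstr^1$ & $\bfPi^0_2$ &
   $\Pi^0_2[\Pi^0_1]-(\bfSigma^0_2\cup\Pi^0_2)$\\ \hline
\end{tabular}
\end{center}

\subsection{A By-product}

The 2004 version of \cite{HLT07} leaves open whether $\Pi^0_3[\Sigma^0_1]$
can be replaced by $\Pi^0_3$ in the third row. It cannot. The proof combines
Theorem~\ref{th:F} with the category argument that \cite{HLT07} gives for
Shoenfield's theorem on the computable sequences. Nothing else in this paper
depends on it.

\begin{proposition}
For no $\alpha\in[0,1)$ is $\DIMstr^\alpha$ a $\Pi^0_3$-class.
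\end{proposition}

\begin{proof}
Otherwise the complement of $\DIMstr^\alpha$ is a countable union of
$\Pi^0_2$-classes. It contains the dense $\bfPi^0_2$-class $\DIMstr^1$, so
by Baire's theorem one of these classes is dense in some cylinder
$[\tau_0]$. Write that class as $\bigcap_{m\geq1}\U_m$, with the $\U_m$
decreasing and uniformly c.e.\ open. Compute nonempty strings
$\tau_1,\tau_2,\ldots$ such that $[w\tau_m]\subseteq\U_m$ for every
$w\sqsupseteq\tau_0$ of length $|\tau_0\cdots\tau_{m-1}|$. This is done by
taking the finitely many $w$ in turn and lengthening $\tau_m$ for each.

The proofs of Lemma~\ref{le:marks} and Theorem~\ref{th:F} remain valid if
the unmarked positions copy the computable sequence $\tau_0\tau_1\cdots$
instead of receiving $0$. Choose $p_j\in\{0,\alpha\}$, equal to $\alpha$
infinitely often, with runs of zeros so long that $\tau_0$ and infinitely
many $\tau_m$ occupy only unmarked positions. The resulting sequence lies in
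$\bigcap_m\U_m$ and has strong dimension $\alpha$, a contradiction.
\end{proof}

\section{Classification of the Randomness Classes}\label{sec:rand}

Again we start with the upper bounds.

\begin{proposition}\label{pr:randupper}
$\RANDcomp$ and $\RANDSch$ are $\Pi^0_3$.
\end{proposition}

\begin{proof}
It is a $\Pi^0_2$ condition on an index $e$ that it defines an exact
martingale. It is a $\Sigma^0_2$ condition on $e$ and $X$ that some integer
bounds all values output by program $e$ on prefixes of $X$. Computable
randomness says that for every $e$ the first condition implies the second,
which is $\Pi^0_3$. For Schnorr randomness, let $e$ index a uniformly c.e.\
sequence of open sets $\U_m$. Argue in the same way with the $\Pi^0_2$
condition $(\forall m)\,\mu(\U_m)=2^{-m}$ and the $\Sigma^0_2$ condition
$(\exists m)\,X\notin\U_m$.
\end{proof}

Both lower bounds follow from the next theorem.

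\begin{theorem}\label{th:G}
To each sequence $x=(x_1,x_2,\ldots)$ in $\N$ one can assign $G(x)\in\Cant$,
whose first $j$ blocks depend only on $x_1,\ldots,x_j$, so that $G(x)$ is
computably random if $x_j\to\infty$, and $G(x)$ is not Schnorr random
otherwise.
\end{theorem}

\begin{proof}
Fix a list $d_1,d_2,\ldots$ of all exact martingales; the list need not be
effective. Gambler $i$ is {\em active} in block $j$ if $i\leq x_j$. He bets
in the same proportions as $d_i$ while active and abstains otherwise. That
is, his capital is the positive martingale given by $c_i(\lambda)=2^{-i}$
and
$$c_i(wb)=\begin{cases}
c_i(w)\,d_i(wb)/d_i(w)&\text{if the bit $b$ falls in a block where he is
active,}\\
c_i(w)&\text{otherwise.}
\end{cases}$$
Build $Y=G(x)$ one bit at a time. If $w$ has been built and the next
position is in block $j$, append the least bit $b$ with
\begin{equation}\label{eq:rule}
\sum_{1\leq i\leq x_j}c_i(wb)\leq\sum_{1\leq i\leq x_j}c_i(w).
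\end{equation}
The martingale identity guarantees such a bit, and the first $j$ blocks
depend only on $x_1,\ldots,x_j$. The inactive gamblers keep their capital,
so the total capital never increases along $Y$. Hence $c_i(Y\restr n)\leq1$
for all $i$ and $n$.

Suppose that $x_j\to\infty$. Then gambler $i$ is active in all but finitely
many blocks, so the ratio $d_i(Y\restr n)/c_i(Y\restr n)$ is eventually
constant. Thus every $d_i$ is bounded along $Y$, and $Y$ is computably
random.

Otherwise fix $k$ such that $x_j\leq k$ for infinitely many $j$. In such a
block $j$, rule \eqref{eq:rule} involves only $c_1,\ldots,c_k$. With fixed
programs for $d_1,\ldots,d_k$, we can therefore compute $Y\restr n_j$ from
$$Y\restr n_{j-1}\quad\text{and}\quad\min(x_1,k),\ldots,\min(x_j,k).$$
For every $j$, run this procedure on all $2^{n_{j-1}}(k+1)^j$ possible
inputs. It always halts, since $d_1,\ldots,d_k$ are exact martingales. Let
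$\V_j$ be the union of the cylinders of its outputs. Then $\V_j$ is a clopen
set computable from $j$, and $Y\in\V_j$ for infinitely many $j$. For all $j$
beyond some $j_0$,
$$\mu(\V_j)\leq(k+1)^j\,2^{-j!}\leq2^{-j}.$$
The sets $\U_m=\bigcup_{j>j_0+m}\V_j$ thus have measure at most $2^{-m}$.
Their measures are uniformly computable, because omitting the terms with
$j>t$ loses measure at most $2^{-t}$. So they form a Schnorr test, and
$Y\in\bigcap_m\U_m$.
\end{proof}

\begin{corollary}
$\RANDcomp$ and $\RANDSch$ are Wadge complete for $\bfPi^0_3$. In
particular, both are $\Pi^0_3$ and neither is $\bfSigma^0_3$.
\end{corollary}

\begin{proof}
Membership is Proposition~\ref{pr:randupper}. Given $\A\in\bfPi^0_3$, take
$r$ from Lemma~\ref{le:normal} and put $x_j=r(X\restr j)$. The map
$X\mapsto G(x)$ is continuous. It sends $\A$ into $\RANDcomp$ and the
complement of $\A$ outside $\RANDSch$. Since $\RANDcomp\subseteq\RANDSch$,
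it reduces $\A$ to both classes.
\end{proof}

\end{document}
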